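\documentclass[preprint,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}{Question}
\newtheorem{claim}{Claim}
\newtheorem{dfn}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\nonN}{\mathtt{non}(\mathcal N)}
\newcommand{\ZFC}{\text{\rm\bf ZFC}}
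\newcommand{\CH}{\text{\rm\bf CH}}
\newcommand{\set}[2]{\{#1:\ #2\}}
\newcommand{\seq}[2]{\langle #1:\ #2\rangle}

\begin{document}

\begin{frontmatter}
\title{Ideal convergence and the Gelfand--Phillips property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We answer a question of P.~Borodulin-Nadzieja and G.~Plebanek by showing in \ZFC\ that the Mazur property of a Banach space does not imply the Gelfand--Phillips property. Namely, we construct a separable compact space~$K$ such that every weak$^*$ sequentially continuous linear functional on $C(K)^*$ is weak$^*$ continuous, although $C(K)$ contains a limited set that is not relatively compact. The space~$K$ comes from a tree of subsets of~$\omega$ whose nodes evade their predecessors modulo the density ideal, and such a tree exists for every tall ideal. Moreover, we construct in \ZFC\ a Banach space with the Mazur property that fails the Gelfand--Phillips property and contains no copy of~$c_0$. This answers a question from J.~Rodr\'iguez's list of open problems.
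\end{abstract}
\end{frontmatter}

\section{Introduction}\label{S-intro}

The subject of this paper is how much of a Banach space~$E$ can be seen from the weak$^*$ convergent sequences in~$E^*$. Two classical properties make this precise. The \emph{Mazur property} says that these sequences suffice to recognize the elements of~$E$ among those of~$E^{**}$, see \cite{Kap,Leu}. The \emph{Gelfand--Phillips property} says that they suffice to recognize the relatively norm compact subsets of~$E$, see \cite{BouDie,Sch,BanGab}. Separable spaces have both properties, $\ell_\infty$ has neither, and $C([0,\omega_1])$ has only the second one.

We deal with the remaining implication. It was studied by P.~Borodulin-Nadzieja and G.~Plebanek~\cite{BorPle}, who set out to build a counterexample of the form $C(K)$ from a tree of subsets of~$\omega$ and densities on~$\omega$. Their construction is conditional on additional combinatorial assumptions, and related cardinal invariants were later investigated in~\cite{BorFar}. We know of no earlier counterexample in \ZFC, whether of the form $C(K)$ or not.

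Our approach comes from the solution of the Gerlits--Nagy problem by S.~Bardyla, J.~\v Supina, and L.~Zdomskyy~\cite{BSZ}. In constructions going back to F.~Galvin and A.W.~Miller~\cite{GM}, a task is coded by a partition of~$\omega$ into intervals, and convergence is secured by making the sets chosen later omit suitable intervals. In~\cite{BSZ} the later sets only have to \emph{evade} the partition modulo a tall ideal~$\J$, that is, the indices of the intervals they meet must form a set in~$\J$. This preserves $\J$-convergence and leaves enough freedom to destroy ordinary convergence. The method suits our problem because convergence of points modulo the density ideal gives convergence of the arithmetic means of the corresponding Dirac measures. For testing a linear functional this is as good as ordinary convergence, while for testing a limited set it is not.

The paper is organized as follows. In Section~\ref{S-tree} we replace the evading scales of~\cite{BSZ}, which are built under $\pp=\cc$ or \CH, by evading trees, which exist in \ZFC. We attach such a tree to a full power of a scattered compact space, so that its long branches need no individual treatment. In Section~\ref{S-mazur} we show that for the density ideal the resulting space $C(K)$ has the Mazur property but not the Gelfand--Phillips property. These two sections contain the whole construction. They use one technical fact about powers of scattered compacta, proved in Section~\ref{S-powers}.

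The limited set in this example spans a copy of~$c_0$. In Section~\ref{S-noc0} we show that $c_0$ is not needed for the failure of the Gelfand--Phillips property, even among spaces with the Mazur property. That example answers \cite[Problem~1.7]{Rod}. It uses the James tree space instead of ideals. The last two sections collect consequences and questions.

Several other methods are borrowed. Families of subsets of~$\omega$ were used to destroy sequential compactness in dual balls in \cite{Hay,HagOde} and to destroy the Gelfand--Phillips property in~\cite{Sch}. The idea of combining a tree with densities for the present problem is from~\cite{BorPle}. Almost disjoint families that are negligible for prescribed averages were constructed under \CH\ in~\cite{AMR}. The use of an almost disjoint family as an obstruction to weak$^*$ null sequences goes back to~\cite{JohLin}, and counting sequences of measures for this purpose appears, e.g., in~\cite{AMP}.

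Precise definitions are given where they are first needed. All Banach spaces are real, and all topological spaces are Hausdorff.

\section{A compact space in which the integers have ideal limits, but no ordinary ones}\label{S-tree}

An ideal on~$\omega$ is assumed to contain all finite sets and not to contain~$\omega$. It is \emph{tall} if every infinite subset of~$\omega$ has an infinite subset in the ideal. For an infinite $a\subseteq\omega$ we denote by $a(n)$ its $n$-th element, and we put $a^{-1}[x]=\set{n}{a(n)\in x}$. The symbols $\subseteq^*$ and $=^*$ denote inclusion and equality modulo finite sets. We shall compare the following two notions.

\begin{dfn}
\begin{enumerate}[(1)]
\item Let $\J$ be an ideal on~$\omega$. A sequence $\seq{y_n}{n\in\omega}$ in a topological space \emph{$\J$-converges} to~$y$ if $\set{n}{y_n\notin O}\in\J$ for every neighbourhood~$O$ of~$y$.
\item A bounded subset $W$ of a Banach space~$E$ is \emph{limited} if $\lim_k\sup_{w\in W}|f_k(w)|=0$ for every weak$^*$ null sequence $\seq{f_k}{k\in\omega}$ in~$E^*$.
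\end{enumerate}
\end{dfn}

For a compact space~$K$ we identify $C(K)^*$ with the space $M(K)$ of signed Radon measures, and $P(K)$ is the set of Radon probability measures. Both carry the weak$^*$ topology. By a theorem of W.~Rudin~\cite{Rud}, every Radon measure on a scattered compact space is purely atomic.

Let $Q=2^{<\omega}\cup2^\omega\cup\{\infty\}$ be the one-point compactification of the Cantor tree. Thus the points of $2^{<\omega}$ are isolated, and the basic neighbourhoods of $r\in2^\omega$ are obtained by removing finitely many isolated points from the clopen set
\[
B_r=\{r\}\cup\set{r\restriction n}{n\in\omega}.
\]
The space $Q$ is separable, zero-dimensional, and scattered of height~$3$. A clopen set not containing~$\infty$ has finite intersection with~$2^\omega$. Since all measures on~$Q$ are atomic, $|M(Q)|=\cc$. For the cardinals $\hh$, $\bb$, $\sss$, and $\nonN$ we refer to~\cite{Bla}.

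\begin{theorem}\label{T-compact}
For every tall ideal $\J$ there is a separable zero-dimensional compact space $K=\omega\cup L$, where the points of~$\omega$ are isolated and $L=K\setminus\omega$ is homeomorphic to $Q^\hh$, with the following properties.
\begin{enumerate}[(1)]
\item For every infinite $x\subseteq\omega$ there is an infinite $a\subseteq^*x$ such that $\seq{a(n)}{n\in\omega}$ $\J$-converges to a point of~$L$.
\item The characteristic functions $e_n$ of the singletons $\{n\}$, $n\in\omega$, form a limited subset of $C(K)$.
\end{enumerate}
\end{theorem}

By (2), no injective sequence $\seq{n_k}{k\in\omega}$ in~$\omega$ converges in~$K$. Indeed, if $p$ were its limit, then the measures $\delta_{n_k}-\delta_p$ would be weak$^*$ null and would take the value~$1$ at $e_{n_k}$.

We begin with the combinatorial tools. A MAD family is a maximal almost disjoint family of infinite subsets of~$\omega$. One MAD family \emph{refines} another if each member of the former is almost contained in a member of the latter. In this case, by maximality, each member of the latter almost contains a member of the former. Any collection of fewer than~$\hh$ MAD families has a common MAD refinement, and $\omega_1\leq\hh\leq\bb\leq\cc$. We need the base matrix theorem of~\cite{BPS}, see also \cite[Section~6]{Bla}.

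\begin{theorem}[B.~Balcar--J.~Pelant--P.~Simon]\label{T-BPS}
There are MAD families $\B_\xi$, $\xi<\hh$, such that every infinite subset of~$\omega$ almost contains a member of $\bigcup_{\xi<\hh}\B_\xi$.
\end{theorem}

\begin{dfn}
A sequence $\seq{\A_\xi}{\xi<\hh}$ of MAD families is a \emph{$\J$-evading base tree} if:
\begin{enumerate}
\item[\rm(T1)] $\A_\eta$ refines $\A_\xi$ for $\xi<\eta$;
\item[\rm(T2)] every infinite subset of~$\omega$ almost contains a member of $\bigcup_{\xi<\hh}\A_\xi$;
\item[\rm(T3)] for each $a\in\A_\xi$ the set $S(a)=\set{b\in\A_{\xi+1}}{b\subseteq^*a}$ has cardinality~$\cc$;
\item[\rm(T4)] if $\xi<\eta$, $a\in\A_\xi$, and $b\in\A_\eta$, then $a^{-1}[b]\in\J$.
\end{enumerate}
\end{dfn}

If $b\subseteq^*a$, then $a^{-1}[b]=^*\set{j}{[a(j),a(j+1))\cap b\neq\emptyset}$. Hence along each branch (T4) is the evasion condition of \cite[Section~6]{BSZ}, with every node serving also as the code of a partition. Note that (T4) makes the families $\A_\xi$ pairwise disjoint.

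\begin{lemma}\label{L-tree}
For every tall ideal $\J$ there is a $\J$-evading base tree.
\end{lemma}
\begin{proof}
Take $\B_\xi$, $\xi<\hh$, as in Theorem~\ref{T-BPS}, and suppose that $\A_\zeta$ has been defined for $\zeta<\eta$. Let $\C$ be a MAD family refining $\B_\eta$ and all these $\A_\zeta$. If $\eta$ is zero or a limit, put $\A_\eta=\C$.

Let $\eta=\xi+1$. Given $c\in\C$, let $a$ be the member of $\A_\xi$ with $c\subseteq^*a$. Call an infinite set $d\subseteq c$ small if $a^{-1}[d]\in\J$. Since $\J$ is tall, every infinite subset of~$c$ has a small subset. Choose an almost disjoint family of $\cc$ infinite subsets of one small set, and extend it to a maximal almost disjoint family $\D_c$ of small sets. Every infinite subset of~$c$ has infinite intersection with a member of~$\D_c$. Therefore $\A_\eta=\bigcup_{c\in\C}\D_c$ is a MAD family refining~$\C$.

Conditions (T1) and (T3) follow from the construction, and (T2) holds because $\A_\eta$ refines $\B_\eta$. For (T4), take $b'\in\A_{\xi+1}$ with $b\subseteq^*b'$. Either $b'\cap a$ is finite, or $b'\subseteq^*a$ and $a^{-1}[b']\in\J$ by the construction. In both cases $a^{-1}[b]\in\J$.
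\end{proof}

The next observation will also be used in Section~\ref{S-noc0}.

\begin{lemma}[folklore]\label{L-notlimited}
Let $\seq{e_n}{n\in\omega}$ be a bounded sequence in a Banach space~$E$. If $\set{e_n}{n\in\omega}$ is not limited, then there are an infinite $x\subseteq\omega$ and a weak$^*$ null sequence $\seq{f_n}{n\in x}$ in~$E^*$ such that $f_n(e_n)=1$ for all $n\in x$.
\end{lemma}
\begin{proof}
Take a weak$^*$ null sequence $\seq{g_k}{k\in\omega}$ and $\varepsilon>0$ with $\sup_n|g_k(e_n)|>\varepsilon$ for infinitely many~$k$. As $\lim_kg_k(e_n)=0$ for each~$n$, there are strictly increasing sequences $k_j$ and $n_j$ with $|g_{k_j}(e_{n_j})|>\varepsilon$. Put $f_{n_j}=g_{k_j}/g_{k_j}(e_{n_j})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-compact}]
Fix a $\J$-evading base tree $\seq{\A_\xi}{\xi<\hh}$. We first label its nodes by points of~$2^\omega$.

\begin{claim}\label{C-label}
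There is a map $\rho\colon\bigcup_{\xi<\hh}\A_\xi\to2^\omega$, injective on each $\A_\xi$, such that for every node~$a$ and every sequence $\seq{\sigma_n}{n\in a}$ in $M(Q)$ there is $b\in S(a)$ with
\[
b\neq^*\set{n\in a}{|\sigma_n(B_{\rho(b)})|>1/2}.
\]
\end{claim}
\begin{proof}
On level zero and on limit levels let $\rho$ be any injection. The level $\A_{\xi+1}$ is the disjoint union of the sets $S(a)$, $a\in\A_\xi$. Choose pairwise disjoint sets $R_a\subseteq2^\omega$ of size~$\cc$ for $a\in\A_\xi$.

Fix $a\in\A_\xi$, and list all sequences in $M(Q)$ indexed by~$a$ as $\seq{\sigma^\alpha_n}{n\in a}$, $\alpha<\cc$. Split $S(a)$ into pairs $\{b_\alpha,b'_\alpha\}$ and $R_a$ into pairs $\{r_\alpha,r'_\alpha\}$, $\alpha<\cc$. At most one of $b_\alpha,b'_\alpha$ is almost equal to $\set{n\in a}{|\sigma^\alpha_n(B_{r_\alpha})|>1/2}$, and we may assume that $b_\alpha$ is not. Put $\rho(b_\alpha)=r_\alpha$ and $\rho(b'_\alpha)=r'_\alpha$.
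\end{proof}

Let $L=Q^\hh$, with projections $\pi_\xi\colon L\to Q$. Let $\omega^*$ be the space of free ultrafilters on~$\omega$, and put $x^*=\set{u\in\omega^*}{x\in u}$ for $x\subseteq\omega$. Define $\theta\colon\omega^*\to L$ by
\[
\theta(u)(\xi)=
\begin{cases}
\rho(a)&\text{if }a\in u\cap\A_\xi,\\
\infty&\text{if }u\cap\A_\xi=\emptyset.
\end{cases}
\]
If $U\subseteq Q$ is clopen and $\infty\notin U$, then $\theta^{-1}[\pi_\xi^{-1}[U]]$ is the union of the finitely many sets $a^*$ with $a\in\A_\xi$ and $\rho(a)\in U$. Hence $\theta$ is continuous.

Let $K$ be the disjoint union of $\omega$ and~$L$. The sets
\begin{equation}\label{E-base}
x\cup U,\qquad\text{where }x\subseteq\omega,\ \ U\subseteq L\text{ is clopen, and }x^*=\theta^{-1}[U],
\end{equation}
form an algebra of subsets of~$K$, which we take as a base of the topology. This algebra contains every $\{n\}$. It also contains an extension of every clopen $U\subseteq L$, because each clopen subset of $\omega^*$ has the form~$x^*$. Thus $K$ is a zero-dimensional Hausdorff space, and $L$ keeps its topology. The map from the topological sum of $\beta\omega$ and $L$ onto~$K$ that equals $\theta$ on $\omega^*$ and the identity elsewhere is continuous, so $K$ is compact. As $\hh\leq\cc$, the Hewitt--Marczewski--Pondiczery theorem shows that $L$ is separable, and hence so is~$K$.

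Item~(1) follows from (T2) and the next claim.

\begin{claim}\label{C-conv}
For every $\xi<\hh$ and $a\in\A_\xi$ the sequence $\seq{a(n)}{n\in\omega}$ $\J$-converges to a point of~$L$.
\end{claim}
\begin{proof}
For $\zeta\leq\xi$ let $a_\zeta$ be the member of $\A_\zeta$ that almost contains~$a$. Define $p\in L$ by $p(\zeta)=\rho(a_\zeta)$ for $\zeta\leq\xi$ and $p(\eta)=\infty$ for $\eta>\xi$.

Let $x\cup U$ be a neighbourhood of~$p$ as in~\eqref{E-base}. Choose a finite $F\subseteq\hh$ and clopen sets $U_\eta\subseteq Q$, $\eta\in F$, with $p\in\bigcap_{\eta\in F}\pi_\eta^{-1}[U_\eta]\subseteq U$. Since $\infty\in U_\eta$ for $\eta\in F$ with $\eta>\xi$, the family
\[
\mathcal E=\bigcup_{\eta\in F,\ \eta>\xi}\set{b\in\A_\eta}{\rho(b)\notin U_\eta}
\]
is finite. Put $y=a\setminus\bigcup\mathcal E$. If $u\in y^*$, then $\theta(u)(\zeta)=p(\zeta)$ for $\zeta\leq\xi$, and $\theta(u)(\eta)\in U_\eta$ for $\eta\in F$ with $\eta>\xi$. Therefore $y^*\subseteq\theta^{-1}[U]=x^*$, that is, $y\subseteq^*x$. By (T4),
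\[
\set{n}{a(n)\notin x}\subseteq^*\bigcup_{b\in\mathcal E}a^{-1}[b]\in\J.\qedhere
\]
\end{proof}

Suppose now that (2) fails. By Lemma~\ref{L-notlimited} there are an infinite $x\subseteq\omega$ and a weak$^*$ null sequence $\seq{\mu_n}{n\in x}$ in $M(K)$ with $\mu_n(\{n\})=1$. For each fixed $k\in\omega$ we have $\lim_n\mu_n(\{k\})=0$. So we can choose $n_0<n_1<\cdots$ in~$x$ such that for $j\geq1$
\[
\sum_{i<j}|\mu_{n_j}(\{n_i\})|<\frac1j\qquad\text{and}\qquad\sum_{k\geq n_j}|\mu_{n_{j-1}}(\{k\})|<\frac1j.
\]
The set $d=\set{n_j}{j\in\omega}$ then satisfies
\begin{equation}\label{E-hump}
\lim_{n\in d}|\mu_n|(d\setminus\{n\})=0.
\end{equation}

By (T2) there are $\xi<\hh$ and $a\in\A_\xi$ with $a\subseteq^*d$. For $n\in a\cap d$ let $\sigma_n\in M(Q)$ be the image of $\mu_n\restriction L$ under $\pi_{\xi+1}$, and put $\sigma_n=0$ for the finitely many other $n\in a$. Take any $b\in S(a)$. Since $\rho$ is injective on $\A_{\xi+1}$, the preimage of $\pi_{\xi+1}^{-1}[B_{\rho(b)}]$ under~$\theta$ is $b^*=(b\cap d)^*$. Hence the set $(b\cap d)\cup\pi_{\xi+1}^{-1}[B_{\rho(b)}]$ is clopen in~$K$, and its $\mu_n$-measure tends to~$0$. Together with \eqref{E-hump} this gives
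\[
\lim_{n\in a}\big(\chi_b(n)+\sigma_n(B_{\rho(b)})\big)=0.
\]
Thus $b=^*\set{n\in a}{|\sigma_n(B_{\rho(b)})|>1/2}$ for every $b\in S(a)$, which contradicts Claim~\ref{C-label}.
\end{proof}

\section{A solution of the Borodulin-Nadzieja--Plebanek problem: a Mazur space $C(K)$ that is not Gelfand--Phillips}\label{S-mazur}

We now give the definitions of the two properties from the Introduction.

\begin{dfn}
\begin{enumerate}[(1)]
\item A Banach space $E$ has the \emph{Mazur property} if every $\varphi\in E^{**}$ that is weak$^*$ sequentially continuous on $E^*$ belongs to~$E$.
\item A Banach space $E$ has the \emph{Gelfand--Phillips property} if every limited subset of~$E$ is relatively norm compact.
\end{enumerate}
\end{dfn}

The following problem is the main motivation of~\cite{BorPle}.

\begin{problem}[P.~Borodulin-Nadzieja--G.~Plebanek]\label{P-mazur}
Does the Mazur property imply the Gelfand--Phillips property? In particular, does it do so for spaces of the form $C(K)$?
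\end{problem}

We answer both questions in the negative, with no additional set-theoretic assumptions.

\begin{theorem}\label{T-main}
There is a separable zero-dimensional compact space $K$ such that $C(K)$ has the Mazur property, but not the Gelfand--Phillips property. In fact, every $\varphi\in C(K)^{**}$ that is sequentially continuous on $P(K)$ belongs to $C(K)$.
\end{theorem}

The part of~$K$ lying outside~$\omega$ is handled by the next proposition, which is proved in Section~\ref{S-powers}.

\begin{prop}\label{P-power}
Let $L=Y^\kappa$, where $Y$ is a non-empty compact scattered space of finite height and $\kappa\leq\bb$. Then every $\varphi\in C(L)^{**}$ that is sequentially continuous on $P(L)$ belongs to $C(L)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T-main}]
The density ideal $\Z=\set{x\subseteq\omega}{\lim_k|x\cap k|/k=0}$ is tall. Let $K=\omega\cup L$ be the space given by Theorem~\ref{T-compact} for~$\Z$. The set $\set{e_n}{n\in\omega}$ is limited and $\|e_n-e_m\|=1$ for $n\neq m$. So $C(K)$ fails the Gelfand--Phillips property.

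Let $\varphi\in C(K)^{**}$ be sequentially continuous on $P(K)$. We have $M(K)=\ell_1(\omega)\oplus M(L)$. Since $\hh\leq\bb$, Proposition~\ref{P-power} yields $g\in C(L)$ with $\varphi(\mu)=\int g\,d\mu$ for all $\mu\in M(L)$. Extend $g$ to $\bar g\in C(K)$ and put $\psi=\varphi-\bar g$. Then $\psi$ is sequentially continuous on $P(K)$ and vanishes on $M(L)$.

We claim that $\lim_n\psi(\delta_n)=0$. Otherwise, replacing $\psi$ by $-\psi$ if necessary, we find $\varepsilon>0$ such that $x=\set{n}{\psi(\delta_n)\geq\varepsilon}$ is infinite. Take an infinite $a\subseteq^*x$ such that $\seq{a(n)}{n\in\omega}$ $\Z$-converges to some $p\in L$, and put
\[
m_k=\frac1k\sum_{n<k}\delta_{a(n)}.
\]
For each clopen neighbourhood $O$ of~$p$ the set $\set{n}{a(n)\notin O}$ has density zero, so $m_k(O)\to1$. Passing to complements, we see that $m_k(O)\to\delta_p(O)$ for all clopen $O\subseteq K$. As $K$ is zero-dimensional, $m_k\to\delta_p$ in $P(K)$. Therefore $\psi(m_k)\to\psi(\delta_p)=0$. On the other hand, $\liminf_k\psi(m_k)\geq\varepsilon$ because $a\subseteq^*x$. This contradiction proves the claim.

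It follows that the series $h=\sum_n\psi(\delta_n)e_n$ converges in $C(K)$. The functionals $\psi$ and~$h$ agree at every $\delta_n$, hence on $\ell_1(\omega)$, and both vanish on $M(L)$. Thus $\varphi=\bar g+h\in C(K)$.
\end{proof}

\section{Powers of scattered compacta}\label{S-powers}

This technical section contains the proof of Proposition~\ref{P-power}. Its scheme goes back to S.~Mazur's work on sequentially continuous functions on products~\cite{Maz}, and the Mazur property of $C(2^\kappa)$ was studied by G.~Plebanek~\cite{Ple}. Mazur's theorem applies below the first weakly inaccessible cardinal, which may be smaller than~$\hh$. We therefore give a complete proof for all $\kappa\leq\bb$.

\begin{lemma}[folklore]\label{L-scattered}
A compact scattered space $Y$ of finite height is sequentially compact, and every sequentially continuous function $f\colon Y\to\R$ is continuous.
\end{lemma}
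\begin{proof}
The set of cluster points of a sequence in~$Y$ has a relatively isolated point~$p$. The terms lying in a small closed neighbourhood of~$p$ form a subsequence converging to~$p$.

Consequently, preimages of closed sets under~$f$ are countably compact, and it suffices to show that each countably compact $F\subseteq Y$ is compact. We use induction on the least~$m$ such that $F$ misses the Cantor--Bendixson derivative $Y^{(m)}$. If $m=0$, then $F$ is empty. If $m>0$, then $F\cap Y^{(m-1)}$ is closed and discrete in~$F$, hence finite. Given an open cover of~$F$, remove from~$F$ finitely many of its members covering this finite set. The rest is countably compact and misses $Y^{(m-1)}$, so it is compact.
\end{proof}

A sequence of sets $A_n\subseteq\kappa$ converges to~$A$ if their characteristic functions converge pointwise to that of~$A$. The next lemma is a non-additive version of the familiar fact that no cardinal $\kappa\leq\bb$ is real-valued measurable.

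\begin{lemma}\label{L-b}
Let $\kappa\leq\bb$. If $g\colon\PP(\kappa)\to\R$ is sequentially continuous and vanishes on finite sets, then $g=0$.
\end{lemma}
\begin{proof}
Suppose not, and take a set $A$ of the least possible cardinality~$\lambda$ with $g(A)\neq0$. Restricting $g$ to $\PP(A)$, identifying $A$ with~$\lambda$, and rescaling, we may assume that $g(\lambda)=1$ and that $g$ vanishes on sets of size less than~$\lambda$. By sequential continuity, $\lambda$ has uncountable cofinality. As $\lambda\leq\bb$, there are functions $f_\alpha\in\omega^\omega$, $\alpha<\lambda$, such that for $\alpha<\beta$ we have $f_\alpha(i)<f_\beta(i)$ for all but finitely many~$i$.

Put $C_0=\lambda$. If $g(C_n)>1/2$, then the sets $\set{\alpha\in C_n}{f_\alpha(n)\leq k}$ increase to~$C_n$ as $k\to\infty$. So we can let $C_{n+1}$ be one of them with $g(C_{n+1})>1/2$. For $C=\bigcap_nC_n$ we get $g(C)\geq1/2$, and $\set{f_\alpha(n)}{\alpha\in C}$ is finite for every~$n$.

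For $\alpha\in C$ and $n\in\omega$ put
\[
G(\alpha,n)=\set{\beta\in C}{\beta\leq\alpha\ \text{ or }\ (\forall i\geq n)\ f_\beta(i)>f_\alpha(i)}.
\]
For fixed $\alpha$ these sets increase to~$C$. Hence the sets
\[
D_n=\set{\alpha\in C}{(\forall m\geq n)\ g(G(\alpha,m))>1/4}
\]
also increase to~$C$, and in particular they are non-empty for large~$n$. For such~$n$ choose $\alpha_n\in D_n$ at which the value $f_\alpha(n)$, $\alpha\in D_n$, is maximal. Then
\begin{equation}\label{E-max}
(\forall\beta\in D_n)\quad\beta\in G(\alpha_n,n)\ \Longleftrightarrow\ \beta\leq\alpha_n.
\end{equation}
Let $N\subseteq\omega$ be an infinite set along which $\alpha_n$ is non-decreasing, and let $\gamma=\sup_{n\in N}(\alpha_n+1)<\lambda$. Each $\beta\in C$ belongs to almost all~$D_n$. So by \eqref{E-max} the sets $G(\alpha_n,n)$, $n\in N$, converge to $C\cap\gamma$. Therefore $g(C\cap\gamma)\geq1/4$, although $|C\cap\gamma|<\lambda$, a contradiction.
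\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-power}]
Fix $q\in Y$. For $A\subseteq\kappa$ let $r_A\colon L\to L$ be the map replacing all coordinates outside~$A$ by~$q$, and let $L_A=r_A[L]$. The union $\Sigma$ of all $L_A$ with $A$ finite is dense in~$L$. For finite~$A$ the space $L_A$ is compact and scattered of finite height. For countable~$A$ it is sequentially compact, being a countable power of a sequentially compact space.

The function $f(y)=\varphi(\delta_y)$ is sequentially continuous on~$L$. By Lemma~\ref{L-scattered}, $f\circ r_A$ is continuous for each finite~$A$.

\begin{claim}\label{C-finite}
For every $\varepsilon>0$ there is a finite $A\subseteq\kappa$ such that $|f(y)-f(r_A(y))|\leq\varepsilon$ for all $y\in\Sigma$.
\end{claim}
\begin{proof}
Otherwise there are finite sets $A_0\subseteq A_1\subseteq\cdots$ and points $y_n\in L_{A_{n+1}}$ with $|f(y_n)-f(r_{A_n}(y_n))|>\varepsilon$. All $y_n$ lie in $L_A$ for $A=\bigcup_nA_n$, so a subsequence converges to some~$y$. At each coordinate, $y_n$ and $r_{A_n}(y_n)$ agree for large~$n$. Thus the corresponding subsequence of the points $r_{A_n}(y_n)$ converges to~$y$ too, contrary to the sequential continuity of~$f$.
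\end{proof}

By Claim~\ref{C-finite}, some sequence of functions of the form $f\circ r_A$, with $A$ finite, converges to~$f$ uniformly on~$\Sigma$. Since these functions are continuous and $\Sigma$ is dense, the sequence converges uniformly on~$L$ to some $F\in C(L)$. The functional $\psi=\varphi-F$ is sequentially continuous on $P(L)$, and $\psi(\delta_y)=0$ for $y\in\Sigma$. For finite~$A$ all measures on $L_A$ are atomic, so $\psi$ vanishes on $M(L_A)$.

Fix $\mu\in P(L)$, and put $g(A)=\psi(\mu_A)$, where $\mu_A$ is the image of~$\mu$ under~$r_A$. If $A_n\to A$, then $r_{A_n}\to r_A$ pointwise, and $\mu_{A_n}\to\mu_A$ by the dominated convergence theorem. Thus $g$ is sequentially continuous and vanishes on finite sets. Lemma~\ref{L-b} gives $\psi(\mu)=g(\kappa)=0$. As $P(L)$ spans $M(L)$, we conclude that $\varphi=F$.
\end{proof}

\section{A Mazur space without copies of $c_0$ that is not Gelfand--Phillips}\label{S-noc0}

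Every infinite-dimensional space $C(K)$ contains~$c_0$, and so Theorem~\ref{T-main} says nothing about the following question, stated as Problem~1.7 in J.~Rodr\'iguez's survey~\cite{Rod}.

\begin{problem}\label{P-c0}
Does every Banach space that contains no copy of $c_0$ have the Gelfand--Phillips property?
\end{problem}

The answer is negative even if the Mazur property is assumed in addition.

\begin{theorem}\label{T-noc0}
There is a Banach space $E$ that has the Mazur property and contains no copy of~$c_0$, together with an isometric copy of $\ell_2$ in~$E$ whose unit vector basis is limited in~$E$. In particular, $E$ fails the Gelfand--Phillips property.
\end{theorem}

We shall glue many copies of the dual of a James tree space to~$\ell_2$. Gluings of this kind are familiar from~\cite{BouPis}. The proof relies on three classical results, from \cite{BesPel}, \cite{OdeRos}, and \cite{Ula,Fre}, respectively. Recall that a series $\sum z_n$ is weakly unconditionally Cauchy if $\sum|f(z_n)|<\infty$ for every continuous linear functional~$f$.

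\begin{theorem}[C.~Bessaga--A.~Pe\l czy\'nski]\label{T-BP}
In a Banach space containing no copy of~$c_0$, every weakly unconditionally Cauchy series converges. If $X$ contains no copy of~$\ell_1$, then $X^*$ contains no copy of~$c_0$.
\end{theorem}

\begin{theorem}[E.~Odell--H.P.~Rosenthal]\label{T-OR}
If a separable Banach space $X$ contains no copy of~$\ell_1$, then every element of $X^{**}$ is the weak$^*$ limit of a sequence in~$X$.
\end{theorem}

\begin{theorem}[S.~Ulam; see D.H.~Fremlin~\cite{Fre}]\label{T-rvm}
There is no countably additive probability measure on $\PP(\omega_1)$ vanishing on singletons. If there is such a measure on $\PP(\cc)$, then $\nonN=\omega_1$.
\end{theorem}

Since $\nonN\leq\cc$, Theorem~\ref{T-rvm} implies that a finite signed measure defined on all subsets of a set of size $\nonN$ and vanishing on singletons must be zero.

Let $T=\omega^{<\omega}$. A \emph{segment} is a non-empty, possibly infinite, chain $I\subseteq T$ that contains every node lying between two of its nodes. Let $X$ be the completion of the space of finitely supported functions $y\colon T\to\R$ under the norm
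\[
\|y\|=\sup\Big(\sum_{j<k}\Big(\sum_{s\in I_j}y(s)\Big)^2\Big)^{1/2},
\]
where the supremum is over all finite families of pairwise disjoint segments $I_0,\dots,I_{k-1}$. This is the infinitely branching James tree space, see~\cite{GhoMau}. Put $V=X^*$. Each segment~$I$ gives a norm one functional $I^*\in V$, namely $I^*(y)=\sum_{s\in I}y(s)$. For pairwise disjoint segments the Cauchy--Schwarz inequality gives $\|\sum_jt_jI_j^*\|\leq(\sum_jt_j^2)^{1/2}$. Consequently, for such segments,
\begin{equation}\label{E-segments}
\sum_j\psi(I_j^*)^2\leq\|\psi\|^2\qquad\text{for all }\psi\in V^*.
\end{equation}

\begin{lemma}[folklore]\label{L-V}
The space $V$ has the Mazur property and contains no copy of~$c_0$.
\end{lemma}
\begin{proof}
The analogous space $JT$ over $2^{<\omega}$ contains no copy of~$\ell_1$, by a theorem of R.C.~James~\cite{Jam}. The map $s\mapsto0^{s(0)}1\,0^{s(1)}1\cdots0^{s(k-1)}1$, for $s\in\omega^k$, is an order embedding of~$T$ into $2^{<\omega}$. Preimages of segments are segments or empty, and the least segments containing the images of disjoint segments are disjoint. So $X$ embeds isometrically into $JT$ and contains no copy of~$\ell_1$. By Theorem~\ref{T-BP}, $V$ contains no copy of~$c_0$. If $\varphi\in V^{**}=X^{***}$ is weak$^*$ sequentially continuous, then its restriction to~$X$ is an element $v\in V$, and $\varphi=v$ on all of $X^{**}$ by Theorem~\ref{T-OR}.
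\end{proof}

For $x\in T^\omega$ and $n\in\omega$ put $w^x_n=\{x(n)^\smallfrown n\}^*\in V$. The nodes $x(n)^\smallfrown n$, $n\in\omega$, are pairwise distinct. We say that $x$ is \emph{rich on} a set $a\subseteq\omega$ if each value $t\in T$ is taken by~$x$ infinitely often on~$a$.

\begin{lemma}\label{L-branch}
If $x$ is rich on~$a$, then there is no weak$^*$ null sequence $\seq{\psi_n}{n\in a}$ in $V^*$ such that $\psi_n(w^x_n)\geq1/2$ for all $n\in a$.
\end{lemma}
\begin{proof}
Assume that there is one. We construct nodes $t_j$ and numbers $n_0<n_1<\cdots$ in~$a$, starting with $t_0=\emptyset$. Given $t_j$, let $P_j$ be the segment $\set{s}{s\subseteq t_j}$. As $x$ is rich on~$a$ and $\lim_n\psi_n(P_j^*)=0$, there is $n_j\in a$, larger than the numbers chosen before, with $x(n_j)=t_j$ and $|\psi_{n_j}(P_j^*)|<1/8$. Put $u_j=t_j{}^\smallfrown n_j$. Segments starting at distinct immediate successors of~$u_j$ are disjoint. Hence by \eqref{E-segments} some immediate successor $t_{j+1}$ of~$u_j$ has the property that $|\psi_{n_j}(I^*)|<1/8$ for every segment~$I$ with least element $t_{j+1}$.

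The set $B=\set{t_j,u_j}{j\in\omega}$ is a branch of~$T$. For each~$j$ it is the disjoint union of $P_j$, $\{u_j\}$, and a segment with least element $t_{j+1}$. Therefore $\psi_{n_j}(B^*)\geq1/2-1/8-1/8$ for all~$j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-noc0}]
Give $T$ a probability measure under which all points have positive mass, and consider the product measure on~$T^\omega$. It is atomless, so there is a non-null set $\X\subseteq T^\omega$ of size $\nonN$. For a fixed infinite $a\subseteq\omega$, almost every $x\in T^\omega$ is rich on~$a$. Hence some $x\in\X$ is rich on~$a$.

Let $\Gamma=\X\times\{1,2,\dots\}$. Let $\Phi$ be the set of all pairs $(y,\seq{\psi_i}{i\in\Gamma})$, where $y$ is in the closed unit ball of~$\ell_2$, $\psi_i\in V^*$, and for every $i=(x,m)\in\Gamma$
\[
\|\psi_i\|\leq m\qquad\text{and}\qquad(\forall n\in\omega)\ |y(n)-\psi_i(w^x_n)|\leq1/m.
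\]
On the algebraic direct sum $\ell_2\oplus\bigoplus_{i\in\Gamma}V$ put
\[
\|(z,\seq{v_i}{i\in\Gamma})\|=\sup\Big\{\sum_ny(n)z(n)+\sum_i\psi_i(v_i):\ (y,\seq{\psi_i}{i\in\Gamma})\in\Phi\Big\}.
\]
As $\Phi$ is symmetric, this is a seminorm. The proof of Claim~\ref{C-structure} will show that it is a norm. Let $E$ be the completion. Denote by $H$ the summand~$\ell_2$, by $e_n$ its unit vectors, and by $J_i\colon V\to E$ the inclusion of the $i$-th summand. For $i=(x,m)$ the definition of~$\Phi$ gives
\begin{equation}\label{E-close}
\|J_i\|\leq m\qquad\text{and}\qquad(\forall n\in\omega)\ \|e_n-J_iw^x_n\|\leq1/m.
\end{equation}
Let $V_i$ be the space $V$ with the norm
\[
|v|_i=\sup\set{\psi(v)}{\psi\in V^*,\ \|\psi\|\leq m,\ (\forall n\in\omega)\ |\psi(w^x_n)|\leq1/m}.
\]
This norm is equivalent to the original one, since $\|v\|/m\leq|v|_i\leq m\|v\|$.

\begin{claim}\label{C-structure}
The norm of $E$ agrees on $H$ with that of~$\ell_2$, and $E/H$ is isometric to the $\ell_1$-sum of the spaces $V_i$, $i\in\Gamma$.
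\end{claim}
\begin{proof}
Let $y\in\ell_2$ with $\|y\|\leq1$. For $i=(x,m)$ let $\psi_i\in X\subseteq V^*$ take the value $y(n)$ at the node $x(n)^\smallfrown n$ whenever $|y(n)|>1/m$, and the value~$0$ at all other nodes. Then
\[
\|\psi_i\|\leq\sum_{|y(n)|>1/m}|y(n)|\leq m\sum_ny(n)^2\leq m,
\]
and so $(y,\seq{\psi_i}{i\in\Gamma})\in\Phi$. This proves the first assertion.

The elements of $\Phi$ with $y=0$ show that the distance from a finite sum $\sum_iJ_iv_i$ to~$H$ is at least $\sum_i|v_i|_i$. Conversely, let $f\in E^*$ vanish on~$H$ and $\|f\|\leq1$. By \eqref{E-close}, $f\circ J_i$ is one of the functionals in the definition of $|\cdot|_i$, so $f(\sum_iJ_iv_i)\leq\sum_i|v_i|_i$. By the Hahn--Banach theorem the distance equals $\sum_i|v_i|_i$. Since the classes of such sums are dense in $E/H$, the second assertion follows.
\end{proof}

We check first that $\set{e_n}{n\in\omega}$ is limited in~$E$. If it is not, Lemma~\ref{L-notlimited} gives an infinite $a\subseteq\omega$ and a weak$^*$ null sequence $\seq{f_n}{n\in a}$ in~$E^*$ with $f_n(e_n)=1$. Choose $x\in\X$ rich on~$a$ and an integer $m\geq2\sup_n\|f_n\|$, and let $i=(x,m)$. The sequence of functionals $\psi_n=f_n\circ J_i$ is weak$^*$ null in~$V^*$, and $\psi_n(w^x_n)\geq1/2$ by~\eqref{E-close}. This contradicts Lemma~\ref{L-branch}.

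Next, suppose that $\seq{z_n}{n\in\omega}$ is a sequence in~$E$ equivalent to the unit vector basis of~$c_0$, and let $\bar z_n$ be the class of $z_n$ in $E/H$. The series $\sum\bar z_n$ is weakly unconditionally Cauchy. By Lemma~\ref{L-V} and Theorem~\ref{T-BP}, each coordinate of $\bar z_n$ in the $\ell_1$-sum tends to~$0$ in norm. If $\|\bar z_n\|$ did not tend to~$0$, a gliding hump argument would give a subsequence equivalent to the unit vector basis of~$\ell_1$, which is impossible for such a series. So the distance from $z_n$ to~$H$ tends to~$0$. By the principle of small perturbations the Hilbert space~$H$ contains a copy of~$c_0$, a contradiction.

It remains to verify the Mazur property. Here we use the standard argument for $\ell_1$-sums, cf.~\cite{Kap,Leu}. Let $\varphi\in E^{**}$ be weak$^*$ sequentially continuous. We identify $H^\perp=(E/H)^*$ with the $\ell_\infty$-sum of the spaces~$V_i^*$. By Lemma~\ref{L-V}, the restriction of~$\varphi$ to $V_i^*$ is given by some $v_i\in V_i$, and $\sum_i|v_i|_i\leq\|\varphi\|$. Subtracting from~$\varphi$ an element of~$E$ whose class is $\seq{v_i}{i\in\Gamma}$, we may assume that $\varphi$ vanishes on every~$V_i^*$.

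Given $f\in H^\perp$ and $A\subseteq\Gamma$, let $f_A$ be obtained from~$f$ by replacing its coordinates outside~$A$ by~$0$. If the sets $A_n$ decrease to~$\emptyset$, then $f_{A_n}\to0$ weak$^*$. Thus $A\mapsto\varphi(f_A)$ is a finite signed measure on $\PP(\Gamma)$ vanishing on singletons. As $|\Gamma|=\nonN$, this measure is zero, and so $\varphi(f)=0$. Hence $\varphi\in H^{\perp\perp}$. Since $H$ is reflexive, $H^{\perp\perp}=H\subseteq E$.
\end{proof}

\section{Consequences for ideal convergence and spaces of measures}\label{S-consequences}

Tallness is exactly what the construction in Section~\ref{S-tree} requires. The first corollary is an analogue for compact spaces of \cite[Theorem~7.1]{BSZ}, which concerns $\gamma$-sets and assumes $\pp=\cc$.

\begin{corol}
The following are equivalent for an ideal $\J$ on~$\omega$.
\begin{enumerate}[(a)]
\item $\J$ is tall.
\item There is a compactification of $\omega$ in which no injective sequence of integers converges, but every infinite $x\subseteq\omega$ almost contains an infinite set whose increasing enumeration is $\J$-convergent.
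\end{enumerate}
\end{corol}
\begin{proof}
If $\J$ is tall, take the closure of $\omega$ in the space from Theorem~\ref{T-compact}. Otherwise there is an infinite $N\subseteq\omega$ with no infinite subset in~$\J$, and every $\J$-convergent sequence converges along~$N$.
\end{proof}

The compact space in the solution of Problem~\ref{P-mazur} may be required to have a dense set of isolated points.

\begin{corol}
There is a compactification $K'$ of $\omega$ such that $C(K')$ has the Mazur property, but not the Gelfand--Phillips property.
\end{corol}
\begin{proof}
Let $K$ be as in Theorem~\ref{T-main}, and let $\seq{z_n}{n\in\omega}$ list a countable dense subset of~$K$ with each point repeated infinitely often. The space
\[
K'=(K\times\{0\})\cup\set{(z_n,2^{-n})}{n\in\omega}\subseteq K\times[0,1]
\]
is a compactification of a countable discrete set. Since $K\times\{0\}$ is a retract of~$K'$, the space $C(K')$ is isomorphic to $C(K)\oplus c_0$. The Mazur property is preserved by finite direct sums, and the Gelfand--Phillips property passes to closed subspaces.
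\end{proof}

Finally, Theorem~\ref{T-main} separates affine functions from convex ones with respect to sequential continuity.

\begin{corol}
There is a separable compact space $K$ such that every sequentially continuous affine function $P(K)\to\R$ is continuous, while some sequentially continuous convex function $P(K)\to[0,1]$ is not.
\end{corol}
\begin{proof}
Let $K=\omega\cup L$ be the space from the proof of Theorem~\ref{T-main}. A sequentially continuous affine function~$F$ on $P(K)$ is bounded. Indeed, if $|F(\mu_n)|\geq n^2$, then $F$ is unbounded on the convergent sequence $(1-\frac1n)\delta_0+\frac1n\mu_n$. So $F$ extends to an element of $C(K)^{**}$, which belongs to $C(K)$ by Theorem~\ref{T-main}.

The convex function $G(\mu)=\sup_{n\in\omega}\mu(\{n\})$ is sequentially continuous because $\set{e_n}{n\in\omega}$ is limited. However, $G(\delta_n)=1$ for $n\in\omega$, and $G(\delta_p)=0$ for any accumulation point $p\in L$ of~$\omega$.
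\end{proof}

\section{Questions}

Both of our examples have density at most~$\cc$. A Banach space of density less than~$\sss$ has a weak$^*$ sequentially compact dual ball, and hence the Gelfand--Phillips property.

\begin{quest}
Is there in \ZFC\ a Banach space of density $\sss$ with the Mazur property and without the Gelfand--Phillips property?
\end{quest}

Both examples also contain~$\ell_1$. T.~Schlumprecht~\cite{Sch} showed that the absence of~$\ell_1$ alone does not imply the Gelfand--Phillips property.

\begin{quest}
Does every Banach space with the Mazur property and with no copy of $\ell_1$ have the Gelfand--Phillips property?
\end{quest}

In Theorem~\ref{T-compact} evasion removes only the convergent sequences of isolated points, and many convergent sequences remain in~$L$.

\begin{quest}
Is there an infinite compact space $K$ without non-trivial convergent sequences such that $C(K)$ has the Mazur property?
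\end{quest}

Every element of the weak$^*$ closure in $E^{**}$ of a limited set $W\subseteq E$ is weak$^*$ sequentially continuous. So if $E$ has the Mazur property, then $W$ is relatively weakly compact. Our results show that $W$ can be the unit vector basis of $c_0$ or of~$\ell_2$, and we do not know whether there is any further restriction.

\begin{quest}
Let $W$ be a weakly compact subset of a separable Banach space~$Y$. Does $Y$ embed into a Banach space with the Mazur property in which $W$ is limited?
\end{quest}

\end{document}
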